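\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{b_{\text{eff}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tn}{\tilde n}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{Factorization and Single-Site Condensation in Temporally Correlated Zero-Range Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the on-off zero-range process, a site that receives a particle stops emitting until an internal clock switches it on again. The mean-field theory of this model predicts condensation with a renormalized hopping parameter $\be$, but it assumes that the steady state factorizes. We remove this assumption for every clock rate and every bounded range of densities, provided that the bare hopping parameter is large enough. Two results are proved for a fully connected system of $L\to\infty$ sites: (1) The steady state factorizes asymptotically, with the predicted marginal on both sides of the transition, and (2) above the critical density, the excess mass gathers on exactly one site within a time $L^2\ln^2L$, whatever the initial configuration. The second largest occupation is then $L^{1/(\be-1)+o(1)}$. The proof requires no formula for the steady state.
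\end{abstract}

\maketitle

The zero-range process (ZRP) is the standard setting in which to study condensation far from equilibrium \cite{spitzer,review}. A site holding $n$ particles emits one of them at a rate $u(n)$. For
\begin{equation}\label{eq:u}
u(n)=1+b/n\quad(n\ge1),\qquad u(0)=0,
\end{equation}
with $b>2$, all mass in excess of a critical density collects on a single site. This has been proved in considerable detail \cite{jeon,gss,al}. The proofs start from the steady state, which is an explicit product measure.

That starting point is lost when the dynamics has memory. Hirschberg, Mukamel and Sch\"utz \cite{hms09} gave each site a clock, reset by every arriving particle, and let the hopping rate depend on it. For mean-field (MF) hopping they solved a single site fed by a constant current, and concluded that the system behaves as a Markovian ZRP with $b$ replaced by an effective value $\be$. On a ring they observed a drifting two-site condensate. They later extended the MF calculation to other clocks, and constructed a variant with modified clock dynamics that has an exact product steady state \cite{hms12}. Open systems were studied in Ref.~\cite{cmh}. For the original model, factorization of the MF steady state has to our knowledge remained an assumption (Eq.~(4) of Ref.~\cite{hms12}), from which the nature of the condensate is inferred.

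Such an assumption can fail. Limit theorems on the complete graph, such as that of Ref.~\cite{gj}, cover bounded times, whereas the steady state involves the opposite order of limits. In queueing theory the corresponding assumption is called the Poisson hypothesis. It has been proved for certain networks \cite{rs} and at low load \cite{rsvlow}, but there are MF networks whose current oscillates forever \cite{rsv}. Condensation brings two further difficulties. The background is critical, and the limiting single-site distribution cannot distinguish one condensate from many.

In this Letter, we prove the MF picture for the on-off model of Ref.~\cite{hms09} at large $b$, directly from the $L$-site dynamics. We also obtain information that a single-site calculation cannot give: the condensate occupies exactly one site, and it forms from any initial configuration in a time of order $L^2$ up to logarithms. The memory is not taken to be weak. The clock rate is arbitrary, so that $\be/b$ may have any value between $0$ and $1$.

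The model has $N$ particles on $L$ sites. Site $i$ is in the state $x_i=(n_i,\sigma_i)$, where $\sigma_i=1$ means ``on'' and $\sigma_i=0$ means ``off''. For $i\ne j$ the transitions are
\begin{equation}\label{eq:dyn}
(n_i,1),(n_j,\sigma_j)\xrightarrow{u(n_i)/(L-1)}(n_i-1,1),(n_j+1,0),
\qquad (n_i,0)\xrightarrow{\ c\ }(n_i,1).
\end{equation}
No transition leads to the state $(0,0)$, so empty sites are always taken to be on. We denote the generator by $\cL$, the empirical distribution of the $x_i$ by $P_t$, and the $\ell^1$ norm by $\|\cdot\|$. The current per site is $J(t)=\langle\sigma u(n)\rangle_{P_t}$. Site $i$ receives particles at the rate $J_i=[LJ-\sigma_iu(n_i)]/(L-1)$, which differs from $J$ by at most $(1+b)/(L-1)$.

Let us recall the solution of Ref.~\cite{hms09}. A single site with Poisson input $J$ is a Markov chain with generator
\begin{equation}\label{eq:G}
G_Jf(n,\sigma)=J[f(n+1,0)-f(n,\sigma)]+\sigma u(n)[f(n-1,1)-f(n,1)]+c[f(n,1)-f(n,\sigma)].
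\end{equation}
For any constant $J$ it has the invariant weights $w_J(0,1)=1$ and, for $n\ge1$,
\begin{equation}\label{eq:w}
w_J(n,0)=\frac{Jw_J(n-1)}{c+J},\quad w_J(n,1)=\frac{Jw_J(n-1)}{u(n)},\quad
w_J(n)=\prod_{j=1}^nr_J(j),\quad r_J(j)=\frac{J}{c+J}+\frac{J}{u(j)}.
\end{equation}
The critical current $J_c$ is the positive root of $J(c+J)=c$. At this value
\begin{equation}\label{eq:beff}
r_{J_c}(n)=1-\frac{\be}{n+b},\qquad \be=J_c\,b,
\end{equation}
so that $w_{J_c}(n)$ is of order $n^{-\be}$. For $J\le J_c$ let $\pi_J$ be $w_J$ normalized. Its mean occupation is continuous and strictly increasing in $J$, because each $r_J(j)$ is. At $J_c$, multiplying $(n+b)w_{J_c}(n)=(n+b-\be)w_{J_c}(n-1)$ by $n$ and summing gives the mean
\begin{equation}\label{eq:rhoc}
\rho_c=\frac{1+b-\be}{\be-2}.
\end{equation}
Given a density $\rho$, set $\rho_*=\min(\rho,\rho_c)$, and let $\pi_*=\pi_{J_*}$ be the distribution with mean $\rho_*$.

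Our result is the following. \emph{Fix $c>0$, $R>0$ and $A>2$, and put $\gamma=10^{-3}$ and $t_L=L^2\ln^2L$. There is a $b_0=b_0(c,R,A)$ with the following property. Let $b\ge b_0$, $N/L\to\rho\in(0,R]$ and $0<\epsilon<1$. Then, uniformly in the initial configuration, each of these statements holds with probability tending to one as $L\to\infty$:}
\begin{enumerate}
\item[(i)] \emph{$\|P_t-\pi_*\|\le\epsilon$ for all $t\in[t_L,L^A]$.}
\item[(ii)] \emph{If $\rho\le\rho_c$, no site holds more than $\epsilon L$ particles during this interval.}
\item[(iii)] \emph{If $\rho>\rho_c$, one and the same site holds $N-\rho_cL+O(L^{1-\gamma})$ particles throughout the interval, and every other site holds at most $L^{\gamma/2}$.}
\item[(iv)] \emph{If $\rho>\rho_c$, the second largest occupation at any given time in the interval lies between $L^{(1-\epsilon)/(\be-1)}$ and $L^{(1+\epsilon)/(\be-1)}$.}
\end{enumerate}
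Since $\rho_c\to J_c/c$ as $b\to\infty$, any $R>J_c/c$ covers both phases and the transition between them.

The steady state of the finite system is unique, because the configuration with all particles on site 1 and all sites on can be reached from any other. Starting the process from the steady state shows that it obeys (i)--(iv). It is also invariant under permutations of the sites, so any fixed number of sites are distributed as a sample without replacement from $P_t$. By (i), they become independent with marginal $\pi_*$. This is the asymptotic factorization that underlies Refs.~\cite{hms09,hms12}.

The proof has two parts. We first show that a bound $|J-J_*|\le\eta$ improves itself to $|J-J_*|\le\eta/2$ after some time. We then show that two large sites cannot coexist for long. Throughout, $C$ denotes constants that depend only on $c,R,A$, and $b$ is large compared with them. Constants $C_b$ may also depend on $b$ and $\rho$, and $L$ is large compared with these. An event holds with overwhelming probability (w.o.p.) if its failure probability decays faster than any power of $L$. Polynomially many such events, with uniform bounds, hold simultaneously w.o.p.

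We begin with two comparison principles. Write $(n,\sigma)\preceq(n',\sigma')$ if $n\le n'$ and $\sigma\ge\sigma'$, so that the empty state is the minimum. Two chains (\ref{eq:G}) with inputs $J(t)\le J'(t)$ can be coupled so that, once ordered, they stay ordered. To do so, let them share their clock rings, let each arrival of the first be an arrival of the second, and let departures be simultaneous whenever the states coincide. The same coupling bounds site $i$ of the full system by a chain with constant input $J'$, for as long as $J_i\le J'$.

For the second principle, let $g_1,\dots,g_L\ge0$ be all increasing, or all decreasing, in this order. Then
\begin{equation}\label{eq:prod}
\cL\prod_ig_i(x_i)\le\sum_i(G_{J_i}g_i)(x_i)\prod_{j\ne i}g_j(x_j).
\end{equation}
Indeed, a hop lowers one site and raises another. The two affected factors change in opposite directions, so the product of their increments, which is omitted on the right, is nonpositive. This plays the role of the comparison with independent particles known for symmetric exclusion \cite{liggett}.

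Next we relate $P_t$ to a linear equation. Freeze the realized function $J(\cdot)$. Let $Q_{s,t}$ be the distribution at time $t$ of the chain (\ref{eq:G}) with this input, started from $P_s$ at time $s$. For any $N\le(R+1)L$ we claim that w.o.p.
\begin{equation}\label{eq:lin}
\|P_t-Q_{s,t}\|\le C_bL^{-1/10},\qquad |\langle n\rangle_{Q_{s,t}}-N/L|\le C_bL^{-1/20},
\end{equation}
for all $s\le t\le L^A$ with $t-s\le L^{1/20}$. Consider the residual $E_t=P_t-P_s-\int_s^tP_vG_{J(v)}\,dv$. Up to an error $C_b(t-s)/L$, each of its components is the increment of a martingale with jumps of at most $2/L$ and total jump rate at most $C_bL$. By the exponential martingale inequality, all components with $n\le L^{1/5}$ are w.o.p.\ at most $L^{-2/5}$ in modulus. (Treat integer $s$ first, and other $s$ by subtraction.) Only a fraction $CL^{-1/5}$ of the sites can hold more than $L^{1/5}-1$ particles, so the other components have total norm at most $C_bL^{1/20-1/5}$. Thus $\|E_t\|\le C_bL^{-3/20}$. The difference $\Delta=P-Q-E$ starts from zero and obeys $\dot\Delta=\Delta G_J+EG_J$. As Markov evolution contracts the norm, the first bound follows. The second follows from the first, since $\langle n\rangle_Q$ changes at the rate $\langle\sigma u\rangle_P-\langle\sigma u\rangle_Q$.

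The linear equation has a useful exact structure. For any solution $Q$ and $n\ge1$, let $S_n$ be the probability of at least $n$ particles, with $S_0=1$, and define $F_n=S_n-u(n)Q(n,1)/c$. The outgoing current is then
\begin{equation}\label{eq:out}
\langle\sigma u\rangle_Q=c\sum_{n\ge1}(S_n-F_n)=c\langle n\rangle_Q-c\sum_{n\ge1}F_n .
\end{equation}
The master equation gives $\dot S_n=J(S_{n-1}-S_n)-u(n)Q(n,1)$ and $\dot Q(n,1)=cQ(n,0)-[J+u(n)]Q(n,1)+u(n+1)Q(n+1,1)$. Combining them yields
\begin{equation}\label{eq:F}
\dot F_n=u(n)(F_{n+1}-F_n)+J(S_{n-1}-F_n).
\end{equation}
At fixed mass, Eq.~(\ref{eq:out}) describes a negative feedback on the current. We shall bound the input from both sides and show that the feedback has a small gain. This idea is borrowed from the theory of monotone control systems \cite{as,es}.

A first consequence is a bound on $J$ that does not involve $b$. Let $z_n(t)/u(n)$ be the probability of state $n\ge1$ in a pure death process with rates $u$, started at time $s$ from the occupations in $P_s$. Then $\dot z_n=u(n)(z_{n+1}-z_n)$. The sum $H_n=F_n+z_n/c$ is initially nonnegative and obeys
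\[
\dot H_n=u(n)(H_{n+1}-H_n)-JH_n+J(S_{n-1}+z_n/c),
\]
so it stays nonnegative. The death process empties a site with $n$ particles in a mean time of at most $n$, whence $\sum_nz_n\le(1+b)(N/L)/(t-s)$. Taking $t-s=L^{1/20}$ in (\ref{eq:lin}) and (\ref{eq:out}), we find that w.o.p.
\begin{equation}\label{eq:apriori}
J(t)\le\eta_0\equiv cR+1\qquad\text{for }L^{1/20}\le t\le L^A.
\end{equation}

We also need to know that a site forgets its past, however the input varies. Let the chain (\ref{eq:G}) have any input $J(t)\le1+b$, and mean occupation at most $R+1$, during an interval $[0,T]$ with $T\ge2$. Then the probability $q$ that it is never empty in this interval satisfies
\begin{equation}\label{eq:empty}
q\le CbT^{-1/8}.
\end{equation}
To see this, take two copies with the same initial state, arrivals and clock rings, but with independent departures. They have the same $\sigma$. Let $\zeta$ be the first time at which either copy is empty. Conditional independence and Jensen's inequality give $\Prob(\zeta>T)\ge q^2$.

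Before $\zeta$, the difference $D$ of the occupations changes only when $\sigma=1$, and then at a rate between $2$ and $2(1+b)$. Since $u$ decreases on $n\ge1$, each change increases $|D|$ with probability at least $1/2$. Thus $|D|$ dominates, step by step, the modulus of a simple random walk. In $l$ steps the latter makes on average at most $CH\sqrt l$ visits to $[0,H]$, for $H\ge1$. The number of changes is dominated by a Poisson variable of mean $l=2(1+b)T$, whose excess over $l$ has mean at most $\sqrt l$. Hence
\[
\int_0^T\Prob\big(\zeta>t,\ \sigma(t)=1,\ |D(t)|\le H\big)\,dt\le CH\sqrt{bT}.
\]
On the other hand, with conditional probability at least $1/(Cb)$, the clock rings and nothing else happens during the time $1/(1+b)$ preceding $t$. Together with Markov's inequality for the occupations, this bounds the integrand below by $q^2/(Cb)-2(R+1)/H$ for $t\ge1$. The choice $H=T^{1/4}$ proves (\ref{eq:empty}).

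We now turn to the induction. Write $\delta J=J-J_*$, and suppose that w.o.p.
\begin{equation}\label{eq:hyp}
|\delta J(t)|\le\eta\qquad\text{for }t_0\le t\le L^A,
\end{equation}
where $\eta=2^{-m}\eta_0$. For $m=0$ this is ensured by (\ref{eq:apriori}). We associate with $\eta$ the scales
\begin{equation}\label{eq:scales}
\omega=b/\eta,\qquad K=\lfloor\omega^{1/2}\rfloor,\qquad M=\omega^2,\qquad T=\omega^{40}.
\end{equation}
Note that $\omega\ge b/\eta_0$ is always large. If $\rho\le\rho_c$ we keep $m$ fixed as $L\to\infty$, while if $\rho>\rho_c$ we allow any $\omega\le L^\gamma$. In both cases $2T\le L^{1/20}$, and the errors in (\ref{eq:lin}) are much smaller than $\omega^{-10}$.

Up to occupation $K$, the weights decay quickly even for a slightly supercritical input. There is an $a=a(c,R)\in(0,J_c/2]$ such that
\begin{equation}\label{eq:ratio}
r_J(n)\le1-\frac{ab}{n+b}
\end{equation}
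for $J\le J_c+2\eta$ and $n\le K$, and also for $J\le J_c$ and all $n$. The second case is immediate from (\ref{eq:beff}). In the first, $\eta\le b/n^2$ and $\partial_Jr_J\le1+1/c$, so $r_J(n)\le1-J_cb/(n+b)+Cb/n^2$. This gives (\ref{eq:ratio}) for $n\ge C'\sqrt b$ with a suitable $C'(c)$. For smaller $n$ use $r_J(n)\le J/(c+J)+JC'/\sqrt b$ and $J\le1+2\eta_0$.

The product of the bounds (\ref{eq:ratio}) is at most $[1+n/(b+1)]^{-ab}$. By Bernoulli's inequality this is at most $[1+an/(2p')]^{-p'}$ whenever $1\le p'\le ab$. Each bound is also at least $1/2$, so differentiating the product in $J$ costs at most a factor $Cn$. In the same range of $J$ and $n$ we therefore have
\begin{equation}\label{eq:decay}
w_J(n)+|\partial_Jw_J(n)|\le C(1+n)^{-p},\qquad p=2(A+2)/\gamma,
\end{equation}
provided that $ab\ge p+1$.

Consider now the chain with constant input $J\le J_c+2\eta$, killed when $n$ exceeds $K$. If its initial distribution is at most $\kappa w_J$, invariance of $w_J$ keeps it so. It is killed only by an arrival at $n=K$, so
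\begin{equation}\label{eq:kill}
\Prob(n\text{ exceeds }K\text{ within time }t)\le\kappa tJw_J(K)\le C\kappa tK^{-p}.
\end{equation}

We can now determine the distribution of the occupations. Take $s\ge t_0$ and let $X$ be the chain with distribution $Q_{s,t}$. Couple it to two chains $X^\pm$ with constant inputs $J_+=J_*+\eta$ and $J_-=\max(J_*-\eta,0)$. Start $X^-$ from $\pi_{J_-}$, and start $X^+$ from $w_{J_+}$ restricted to $n\le K$ and normalized. By (\ref{eq:kill}), the distribution of $X^+$ changes by at most $CTK^{-p}\le C\omega^{-4}$ in a time $2T$. Once $X$ has been empty we have $X\preceq X^+$, and once $X^-$ has been empty we have $X^-\preceq X$. By (\ref{eq:empty}), both happen before time $s+T$, except with probability $C\omega^{-4}$. Let $\delta$ denote the deviation from the value in $\pi_*$. Using (\ref{eq:decay}) to compare $J_\pm$ with $J_*$, we obtain on $[s+T,s+2T]$
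\begin{equation}\label{eq:tails}
|\delta S_n|\le C\eta(1+n)^{-4}+C\omega^{-4},\qquad S_{K+1}\le C\omega^{-4}.
\end{equation}

The deviations of the $F_n$ are smaller by a factor $b$. Subtracting from (\ref{eq:F}) its stationary version gives
\begin{equation}\label{eq:dF}
\frac{d}{dt}\delta F_n=u(n)(\delta F_{n+1}-\delta F_n)-J\,\delta F_n
+\big[J\,\delta S_{n-1}+\delta J\,(1+J_*/c)\,\pi_*(n-1)\big].
\end{equation}
The source in brackets has modulus at most $C\eta n^{-4}+C\omega^{-4}$, and $|\delta F_{K+1}|\le Cb\omega^{-4}$. We solve (\ref{eq:dF}) by following a pure birth process with rates $u$, backwards in time from $s+2T$, until it has moved from $n$ to $K+1$. The term $-J\delta F_n$ only supplies damping. The process spends a mean time $1/u(j)\le\min(1,j/b)$ at $j$. It needs more than the available time $T$ with probability at most $K/T$, in which case we use $|\delta F_j|\le Cb$. At time $s+2T$, therefore,
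\[
|\delta F_n|\le\frac{C\eta}{b}\sum_{j\ge n}j^{-3}+C(K+b)\omega^{-4}+\frac{CbK}{T}\le\frac{C}{\omega n^2}+\frac{C}{\omega^3}\qquad(n\le K),
\]
and $\sum_{n\le K}|\delta F_n|\le C/\omega$.

We pass from $Q$ to $P$ by (\ref{eq:lin}), and write $B=\langle\min(n,K)\rangle_{P_t}$, which corresponds to $\sum_{n=1}^KS_n$. Since $S_n$ and $F_n$ determine the distribution, we have w.o.p., for all $t\in[t_0+2T,L^A]$,
\begin{equation}\label{eq:close}
\|P_t-\pi_*\|\le C\eta,\qquad|B-\rho_*|\le C\eta,\qquad P_t(n>K)\le C\omega^{-4}.
\end{equation}
The terms $n>K$ in the first sum of (\ref{eq:out}) contribute at most $Cb\omega^{-4}$, so that $|\delta J-c(B-\rho_*)|\le C/\omega$. It is convenient to express $B$ through the mass on large sites. Put
\[
k=c+J_c,\qquad \tn=n+\frac{1-\sigma}{k},\qquad Y=\frac1L\sum_i(\tn_i-M)^+ .
\]
Only sites with $n>K$ contribute to $N/L-B-Y$, each by at most $CM/L$. By (\ref{eq:close}) this difference is at most $C\omega^{-2}$ in modulus. We arrive at the central relation
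\begin{equation}\label{eq:slave}
\big|\delta J-c\,(N/L-\rho_*-Y)\big|\le C/\omega=C\eta/b .
\end{equation}
Thus the current is fixed by the mass on large sites, with an error much smaller than $\eta$.

It remains to show that this mass pushes the current back towards $J_*$. In the estimates that follow, the process is stopped as soon as (\ref{eq:hyp}), (\ref{eq:close}) or (\ref{eq:slave}) fails. The function $\tn$ is increasing in our order, and since $c/k=J_c$,
\[
G_J\tn=(J-J_c)(1+\sigma/k)+\sigma[1-u(n)].
\]
Let $\lambda=1/\omega$, so that $\lambda\eta=b\lambda^2$. Expanding to second order in $\lambda$, we get for large $b$
\begin{subequations}
\begin{align}
G_Je^{\lambda\tn}&\le-\lambda^2e^{\lambda\tn}+C_1\delta_{n,0}&&\text{if }J\le J_c-\eta/9,\label{eq:down}\\
G_Je^{-\lambda\tn}&\le-\lambda^2e^{-\lambda\tn}&&\text{if }J_c+\eta/9\le J\le J_c+2\eta\text{ and }\tn>M,\label{eq:up}
\end{align}
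\end{subequations}
with $C_1$ independent of $b$. In (\ref{eq:down}) the departure term is negative, so for $n\ge1$ one may first lower $u(n)$ to $1$. In (\ref{eq:up}) one has $u(n)-1\le C\lambda$. In both cases the first-order gain $b\lambda^2/9$ outweighs the remainder $C\lambda^2$.

Consider first a low excursion, that is, an interval $[s,t]$ on which $\delta J\le-\eta/8$. For fixed $s<t$ put $d_i=[\tn_i(s)-\lambda(t-s)]^+$ and
\[
g_i(x,v)=1+e^{-\lambda(M+d_i)}\Big[e^{\lambda\tn-\lambda^2(t-v)}+C_1\lambda^{-2}\big(1-e^{-\lambda^2(t-v)}\big)\Big],\qquad s\le v\le t.
\]
These functions are increasing in $x$. While the excursion lasts, (\ref{eq:down}) gives $(\partial_v+G_{J_i})g_i\le0$, so by (\ref{eq:prod}) their product is a supermartingale. At $v=s$ it is at most $\exp(CL\omega^2e^{-\omega})$. At $v=t$ it is at least $e^{\lambda\Sigma}$, where $\Sigma=\sum_i[\tn_i(t)-d_i-M]^+$. Hence the probability that $[s,t]$ is a low excursion with $\Sigma>L/\omega^2$ is at most $e^{-L/(2\omega^3)}$.

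Now use $\tn_i(t)-M\le[\tn_i(t)-d_i-M]^++(d_i-M)^++M$ for the sites with $\tn_i(t)>M$. There are at most $CL\omega^{-4}$ of them, so w.o.p.
\begin{equation}\label{eq:low}
Y(t)\le\frac1L\sum_i(d_i-M)^++C\omega^{-2}\le Y(s)+C\omega^{-2}.
\end{equation}
We apply this to all $s,t$ on a grid of spacing $1/L$. At most $\sqrt L$ transitions occur between neighboring grid points w.o.p., so the conclusions extend to all times. By (\ref{eq:slave}), the current can fall by at most $C\eta/b$ during a low excursion. Moreover, if $t-s\ge L^{3/2}$, all $d_i$ vanish and $Y(t)\le C\omega^{-2}$. Equation (\ref{eq:slave}) then gives $\delta J(t)>-\eta/8$. Thus no low excursion lasts as long as $L^{3/2}$.

Consider next a high excursion, on which $\delta J\ge\eta/8$. For $\rho\le\rho_c$ there are none, by (\ref{eq:slave}) and $Y\ge0$. Let $\rho>\rho_c$, so that $J_*=J_c$. The decreasing function $g=e^{-\lambda(\tn-M)^+}$ satisfies $G_{J_i}g\le0$ during the excursion. For $\tn>M$ this follows from (\ref{eq:up}), and elsewhere $g$ is at its maximum. By (\ref{eq:prod}), $e^{-\lambda LY}$ is a supermartingale. Starting from any grid point, $Y$ drops by $\omega^{-2}$ during the excursion with probability at most $e^{-L/\omega^3}$. So w.o.p.\ the current can rise by at most $C\eta/b$ during a high excursion.

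To bound its duration, suppose that some site has $\tn\ge2M$. For this site $e^{-\lambda\tn+\lambda^2t}$ is a supermartingale until $\tn\le M$ or the excursion ends. Since $\tn\le N+C$, the excursion survives a further time $L^{5/4}$ with probability at most
\[
e^{-\lambda M}+e^{\lambda(N+C)-\lambda^2L^{5/4}}\le1/2 .
\]
Such a site always exists once $\omega\ge C_b$. Indeed, (\ref{eq:slave}) then gives $Y\ge(\rho-\rho_c)/2$, and only a fraction $C\omega^{-4}$ of the sites contribute to $Y$. For the finitely many smaller values of $\omega$, $M$ does not depend on $L$. A given site gains particles at a rate of at least $J_c$ and loses them at a rate of at most $1+b$. With probability at least $1/C_b$ it therefore reaches $2M$ within unit time, unless the excursion ends first. In either case, each block of length $L^{5/4}+1$ ends the excursion with conditional probability at least $1/C_b$. Hence w.o.p.\ no high excursion lasts as long as $L^{3/2}$.

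The induction step is now complete. The jumps of $J$ are at most $C_b/L$, so $\delta J$ visits $[-\eta/8,\eta/8]$ between the times $t_0+2T$ and $t_0+2L^{3/2}$. Every later excursion starts within $C_b/L$ of this interval, and moves away from it by at most $C\eta/b$. Thus (\ref{eq:hyp}) holds with $\eta/2$ and $t_0+2L^{3/2}$ in place of $\eta$ and $t_0$. Any fixed number of steps may be taken, and (\ref{eq:close}) proves (i).

For $\rho\le\rho_c$, statement (i) shows that $\langle\min(n,H)\rangle_{P_t}$ is arbitrarily close to $\rho$ when $H$ is fixed and large. The mass above level $H$ is then an arbitrarily small multiple of $L$, which proves (ii). From now on let $\rho>\rho_c$. After $O(\ln L)$ steps, (\ref{eq:hyp}) and (\ref{eq:close}) hold w.o.p.\ on $[L^{7/4},L^A]$ with $L^\gamma/2<\omega\le L^\gamma$. We keep these values of $\omega$, $\eta$ and $K$.

So far, the excess mass could be shared among many sites. We now show that any two large sites $i$ and $j$ drive each other apart. Their clocks produce drifts of order one in $n_i-n_j$, which hide the much smaller systematic drift $u(n_j)-u(n_i)$. We shall remove the clock contribution exactly.

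Let $\xi$ be the state of the other $L-2$ sites. Suppose that one site of the pair is on, with $n$ particles, and the other is off. Let $\tau$ be the first time at which $\sigma_i=\sigma_j$, and define
\begin{equation}\label{eq:phi}
\phi(n,\xi)=\mathbb E\int_0^\tau u(n(t))\,dt ,
\end{equation}
where $n(t)$ is the occupation of the site that is on. This does not depend on the occupation of the off site. The time $\tau$ is at most the waiting time for one clock ring, so $0\le\phi\le(1+b)/c$. The backward equation is
\[
0=u(n)+\mathcal E\phi(n)+u(n)[\Pi\phi(n-1)-\phi(n)].
\]
Here $\Pi$ averages $\xi$ over the target of the emitted particle. The operator $\mathcal E$, which does not depend on $n$, contains all other transitions, including termination at $\tau$. Subtracting the equations for $n$ and $n+1$, we see that $\phi(n)-\phi(n+1)$ obeys the same equation, with the source $u(n)$ replaced by $\nabla(n)[1+\Pi\phi(n)-\phi(n+1)]$, where $\nabla(n)=u(n)-u(n+1)$. Therefore
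\begin{equation}\label{eq:dphi}
\frac{\phi(n,\xi)-\phi(n+1,\xi)}{\nabla(n)}
=\mathbb E\int_0^\tau\frac{\nabla(n(t))}{\nabla(n)}\big[1+\Pi\phi(n(t),\xi(t))-\phi(n(t)+1,\xi(t))\big]\,dt .
\end{equation}

Take any sequence of configurations with at most $(R+1)L$ particles, along which $L,n\to\infty$ and $\|P_0-\pi_*\|\to0$. Since $\pi_*$ is invariant for the input $J_c$,
\[
\|Q_{0,t}-\pi_*\|\le\|P_0-\pi_*\|+2(1+b)\int_0^t\|P_v-\pi_*\|\,dv .
\]
With (\ref{eq:lin}) and Gronwall's inequality, this gives $P_t\to\pi_*$ in probability, uniformly on bounded time intervals. So $\tau$ becomes exponential with rate $c+J_c=k$, and $\phi\to1/k$. As the sequence was arbitrary, the same limit applies to the configurations inside (\ref{eq:dphi}). The bounded bracket there thus tends to $1$ in probability at each $t$. The ratio $\nabla(n(t))/\nabla(n)$ also tends to $1$. Its modulus is at most $2[1+n-n(t)]^2$, even when $n(t)=0$, and $n-n(t)$ is dominated by a Poisson process of rate $1+b$ independent of the clock. By dominated convergence, (\ref{eq:dphi}) tends to $1/k$. Consequently, for large $L$,
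\begin{equation}\label{eq:mono}
0\le\phi(n,\xi)-\phi(n+1,\xi)\le\frac2k\,[u(n)-u(n+1)]
\end{equation}
whenever $n\ge\ln L-1$ and $\|P-\pi_*\|\le C\eta$.

Now define $Z=(1-1/L)(n_i-n_j)+h$. Here $h=\phi(n_j,\xi)$ if only $j$ is on, $h=-\phi(n_i,\xi)$ if only $i$ is on, and $h=0$ otherwise. Abbreviate $u_l=u(n_l)$. The first term of $Z$ has drift $\sigma_ju_j-\sigma_iu_i$, so $\cL Z=0$ when $\sigma_i\ne\sigma_j$. When both sites are off, $\cL Z=c[\phi(n_j,\xi)-\phi(n_i,\xi)]$. When both are on,
\[
\cL Z=u_j-u_i+\sum_{l\ne i,j}\frac{\sigma_lu_l}{L-1}\big[\phi(n_j,\xi^l)-\phi(n_i,\xi^l)\big]
+\frac{u_j\phi(n_j-1,\xi)-u_i\phi(n_i-1,\xi)}{L-1},
\]
where $\xi^l$ is $\xi$ with one particle removed from site $l$. Suppose that $n_i,n_j>\ln L$ and that (\ref{eq:close}) holds. By (\ref{eq:mono}), in every case $\cL Z$ equals $u_j-u_i$ times a factor in $[0,C_b]$. Hence $(n_i-n_j)\cL Z\ge0$, and since $h$ is bounded, $Z\cL Z\ge-C_b/\ln L$.

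When both sites are on, hops from the pair to other sites change $Z$ by $\pm(1-1/L)$, at a total rate of at least $2(L-2)/(L-1)$. It follows that
\[
\cL Z^2\ge\sigma_i\sigma_j-C_b/\ln L .
\]
Let $V$ equal $0$, $1$ or $2+(1+b)/c$, according to whether none, one or both of the two sites are on. Then $\cL V\ge c$ unless both are on, and $\cL V\ge-C_b$ always. For a small enough $\alpha>0$, independent of $L$, we conclude that
\begin{equation}\label{eq:pair}
\cL(Z^2+\alpha V)\ge1/C_b .
\end{equation}
But $Z^2+\alpha V\le C_bL^2$. From any starting point, the mean time until one of the two sites holds at most $\ln L$ particles, or (\ref{eq:close}) fails, is thus at most $C_bL^2$. By the Markov property, this time exceeds $t_L/2$ with probability at most $e^{-(\ln L)^2/C_b}$. We apply this to all pairs. Then w.o.p.\ every site, with at most one exception, holds at most $\ln L$ particles at some time in $[L^{7/4},t_L-L]$.

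Such a site does not grow large again. From the first such time, bound it above by the chain with input $J_c+2\eta$ started from the same state $x$. As $w_J(x)$ increases with $J$, we may take $\kappa=C_b(\ln L)^{\be}$ in (\ref{eq:kill}). The bounding chain then exceeds $K$ before time $L^A$ with probability at most $C\kappa L^AK^{-p}\le C\kappa L^{-2}$. Summing over the sites, we find that with probability tending to one, only the exceptional site can exceed $K$ during $[t_L-L,L^A]$. By (\ref{eq:close}), the mass above level $K$ is $N-LB=N-\rho_cL+O(L^{1-\gamma})$ at all these times. The exceptional site therefore exists and carries this mass, which proves (iii).

Finally, we consider the largest background occupation at a given time $t\in[t_L,L^A]$. Since $\eta K\to0$, we have $w_J(n)=[1+o(1)]\,w_{J_c}(n)$ for $n\le K$ and $|J-J_c|\le2\eta$. The levels $H_\pm=L^{(1\pm\epsilon)/(\be-1)}$ are much smaller than $K$, because $\be\ge p$. Until it is killed, each bounding chain above has a distribution of at most $\kappa w_{J_c+2\eta}$. It therefore exceeds $H_+$ at time $t$ with probability at most $C_b\kappa H_+^{1-\be}+C\kappa L^{-2}=o(1/L)$. This gives the upper bound in (iv).

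For the lower bound, let $J'=J_c-2\eta$. Let $g(x,v)$ be the probability that the chain with input $J'$, started from $x$ at time $v$, has $n<H_-$ at time $t$. This function is decreasing in $x$, and $(\partial_v+G_{J_i})g\le0$ while $J_i\ge J'$. Apply (\ref{eq:prod}) to the $L-1$ sites that form the background at time $t-L$. The probability that all of them are below $H_-$ at time $t$ is then at most $g_0^{L-1}+o(1)$, where $g_0=g((0,1),t-L)$.

A chain started empty coincides with a stationary copy once the latter has been empty. By (\ref{eq:down}), $\langle e^{\lambda\tn}\rangle_{\pi_{J'}}\le C_1\omega^2$, and the stationary copy avoids the empty state for a time $L$ with probability at most $C_1\omega^2e^{-L/\omega^2}$. Hence
\[
1-g_0\ge\pi_{J'}(n\ge H_-)-C_1\omega^2e^{-L/\omega^2}\ge L^{\epsilon-1}/C_b .
\]
Thus $g_0^{L-1}\to0$, which completes the proof.

In the regime treated here, the effective ZRP of Ref.~\cite{hms09} thus describes the actual many-site system, including the number of condensates and the scale of the extreme background occupations. The bound on the formation time agrees, up to logarithms, with the $L^2$ coarsening time expected for the Markovian ZRP on the complete graph \cite{godreche}.

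The restriction to large $b$ entered in two ways. It makes the gain in (\ref{eq:slave}) small, and it makes the creation of new large sites in (\ref{eq:kill}) rare. The resulting $b_0$ is very large and grows with the density range $R$, and the argument does not reach the predicted threshold $\be=2$. Nor does it apply to the ring, where neighboring sites receive different inputs and the symmetry behind (\ref{eq:pair}) is lost. Extending the result to all $\be>2$, and to clocks with more than two states, would be natural next steps.

\end{document}
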